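\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[all]{xy}

\newcommand{\rig}{\mathrm{rig}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrY}{\mathscr{Y}}
\newcommand{\scrZ}{\mathscr{Z}}
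\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\newtheorem{prg}[thr]{-}

\title{Higher cycle classes and the syntomic regulator\\ of the generic fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scrX$ be a separated scheme of finite type over a complete discrete valuation ring of mixed characteristic with perfect residue field. We show that the de Rham class of every higher Chow cycle on the generic fiber specializes to the rigid class of its reduction. Once a branch of the logarithm is chosen, the two classes lift to a rigid syntomic regulator on all higher Chow groups of the generic fiber. We prove that the $p$-adic \'etale regulator determines this regulator, and we give an explicit formula. The scheme need not be smooth or proper, and no good compactification is assumed.
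\end{abstract}

\section*{Introduction}
Let $\scrX$ be a separated scheme of finite type over $\scrV=\Spec(R)$. Here $R$ is a complete discrete valuation ring whose fraction field $K$ has characteristic $0$ and whose residue field $k$ is perfect of characteristic $p$. The transpose of the cospecialization map of \cite{BCF} is a map $sp$ from the de Rham homology of $\scrX_K$ to the rigid homology of $\scrX_k$. Chiarellotto, Ciccioni and Mazzari \cite{CCM} proved that $sp$ respects the classes of ordinary cycles. For smooth $\scrX$ they deduced a regulator
\[
\reg_\syn:CH^q(\scrX/\scrV,n)\to H^{2q-n}_\syn(\scrX,q)
\]
from the higher Chow groups of relative cycles to the syntomic cohomology of Besser \cite{Bes}. D\'eglise and Mazzari \cite{DM} then represented this cohomology by a motivic ring spectrum. Their work gives a compatibility and a regulator for all motivic classes which are defined on the model $\scrX$. For $n>0$ a class $z$ on $\scrX_K$ need not be of this kind, because it can have a nonzero residue $\partial z$ on $\scrX_k$.

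We first extend the compatibility to all these classes. For every $\scrX$, $r$ and $n$ there is a commutative square (see Theorem~\ref{thr:key})
\[
\xymatrix{
CH_r(\scrX_K,n)\ar[d]_{sp_{CH}}\ar[r]& H^\dR_{2r+n}(\scrX_K)\ar[d]^{sp}\\
CH_r(\scrX_k,n)\ar[r] & H^\rig_{2r+n}(\scrX_k/K)\ .}
\]
For each branch $\lambda$ of the logarithm we lift this square to a regulator (see Theorem~\ref{thr:reg})
\[
\reg_\lambda:CH_r(\scrX_K,n)\to H^\syn_{2r+n}(\scrX,r)\ .
\]
For smooth $\scrX$ it is multiplicative, and $\reg_\syn$ is its composite with restriction to the generic fiber (see Cor.~\ref{crl:ccm}). These two results are short deductions from \cite{DM} and absolute purity.

Our main result compares $\reg_\lambda$ with the $p$-adic \'etale regulator, again for every $\scrX$ and every higher cycle $z$ on $\scrX_K$ (see Theorem~\ref{thr:main} and Cor.~\ref{crl:main}).
\begin{enumerate}[(i)]
\item There is a natural map from the $p$-adic absolute Hodge homology of $\scrX_K$ to $H^\syn_*(\scrX,r)$ which takes the class of $z$ to $\reg_\lambda(z)$. For smooth $\scrX$ it is a map from the syntomic cohomology of Nekov\'a\v r and Nizio\l\ \cite{NN} to that of Besser.
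\item If $z$ is homologically trivial, then $\reg_\lambda(z)$ is given by an explicit formula in the \'etale Abel--Jacobi class $\AJ(z)$. In particular, if $\AJ(z)$ is the Bloch--Kato exponential of $\omega$, then $\reg_\lambda(z)$ is the class of $sp(\omega)$.
\item For homologically trivial $z$, the monodromy operator of $\AJ(z)$ computes the rigid class of $\partial z$.
\end{enumerate}
The map in (i) involves a choice, which affects neither its values on cycles nor its values on homologically trivial classes. We do not prove that it is unique on other classes.

For classes on a smooth projective model the comparison is due to Nizio\l\ \cite{Niz} and Besser \cite{Bes}. Ertl and Nizio\l\ \cite{EN} compare the syntomic theories of smooth schemes with a normal crossings compactification over $R$. Ertl and Yamada \cite{EY} do so for strictly semistable schemes with a good compactification. For a general model the comparison cannot be reversed (see Example~\ref{exm:tate}).

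The proof rests on the fact that $sp$ respects crystalline periods for every compact motive over $\scrV$ (see Theorem~\ref{thr:cris}). For smooth affine schemes we deduce this from Beilinson's crystalline period map \cite{Bei2}. Wu \cite{Wu} obtained a related statement for proper flat schemes with smooth generic fiber, and Binda, Gallauer and Vezzani \cite{BGV} relate Hyodo--Kato cohomology to motivic nearby cycles. To reach all motives we prove that, up to twist and shift, \emph{every compact motive is a direct summand of the motive of one smooth affine scheme} (see Theorem~\ref{thr:affine}). For this we iterate an idea of Asok, Dubouloz and \O stv\ae r \cite{ADO}, who use deformation spaces as models of suspensions.

\paragraph*{Notation}
We put $R_0=W(k)$ and $K_0=R_0[1/p]$, with Frobenius $\sigma$. We fix a uniformizer $\pi$ and normalize the valuation by $v(\pi)=1$. The closed and the generic point of $\scrV$ are included by $i$ and $j$. All $\scrV$-schemes are separated and of finite type. All Chow groups have rational coefficients.

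A \emph{branch} is a homomorphism $\lambda:K^\times\to K$ which is the usual logarithm on $1+\pi R$ and is zero on Teichm\"uller representatives. It is determined by $\lambda(\pi)$, which is arbitrary. We write $G_K$ for the absolute Galois group, $B_\cris$, $B_\st$, $B_\dR$ for Fontaine's rings, and $D_\cris$, $D_\st$, $D_\dR$ for his functors. We fix a generator $\varepsilon$ of $\mathbb Z_p(1)$ and put $t=\log[\varepsilon]$.

\section{Cycle classes}

\begin{prg}[Motives]
Let $DM(S)$ be the stable $\infty$-category of Beilinson motives over $S$, with its six operations \cite{CD}. It is compactly generated by the twists of the motives $M(X)$ of smooth $S$-schemes. Put $J=j_*\one\in DM(\scrV)$. Localization and absolute purity \cite[Theorem 14.4.1]{CD} give a triangle
\begin{equation}\label{eq:J}
\one\xrightarrow{\ u\ }J\xrightarrow{\ \partial\ }i_*\one(-1)[-1]\xrightarrow{\ +\ }\ .
\end{equation}
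In particular $J$ is compact. An element $a\in K^\times$ defines a morphism $a:\one(-1)[-1]\to J$. Then $\partial\circ a$ is $v(a)$ times the canonical map, and this fixes the sign of $\partial$. Let
\[
s_\pi:J\xrightarrow{\ \pi\cdot\ }J(1)[1]\xrightarrow{\ \partial\ }i_*\one\ .
\]
Since $v(\pi)=1$, the composite $s_\pi u$ is the canonical map $\one\to i_*\one$.
\end{prg}

\begin{prg}[Higher Chow groups]
For $f:\scrX\to\scrV$ put $M_{m,r}(\scrX)=f_!\one(r)[m]$. This motive is compact. By base change and the comparison of Borel--Moore motivic homology with higher Chow groups (see \cite[\S8]{CD2}), we have
\[
\Hom(M_{2r+n,r}(\scrX),J)=CH_r(\scrX_K,n)\ ,\qquad \Hom(M_{2r+n,r}(\scrX),i_*\one)=CH_r(\scrX_k,n)\ .
\]
Composition with $\partial$ and with $s_\pi$ defines the residue and the specialization
\[
\partial:CH_r(\scrX_K,n)\to CH_{r+1}(\scrX_k,n-1)\ ,\qquad sp_{CH}:CH_r(\scrX_K,n)\to CH_r(\scrX_k,n)\ .
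\]
Thus $sp_{CH}(z)=\partial(\pi\cdot z)$. For $n=0$ this is the usual specialization (\textit{cf.} \cite[\S4.5]{DJK}): if $\scrW\subset\scrX$ is integral and flat over $\scrV$, it takes $[\scrW_K]$ to $\mathrm{div}_\scrW(\pi)=[\scrW_k]$. We say that a class is \emph{defined on the model} if it factors through $u$.
\end{prg}

\begin{prg}[De Rham and rigid homology]\label{prg:spectra}
In \cite[\S3]{DM} one finds ring objects $\E_\rig$, $\E_{\rig,K}$, $\E_\dR$, $\E_F$ of $DM(\scrV)$ with the following properties. Write $H_?(M)=\Hom(M,\E_?)$. For $\scrX$ smooth and $M=M(\scrX)(-q)[-n]$ the four groups are
\[
H^n_\rig(\scrX_k/K_0)\ ,\quad H^n_\rig(\scrX_k/K)\ ,\quad H^n_\dR(\scrX_K)\ ,\quad F^qH^n_\dR(\scrX_K)\ .
\]
So for compact $M$ they have finite dimension over $K_0$. There are morphisms
\[
\phi:\E_\rig\to\E_\rig\ ,\qquad \E_\rig\to\E_{\rig,K}\xleftarrow{\ sp\ }\E_\dR\leftarrow\E_F
\]
which preserve the units. They induce $p^{-q}$ times the Frobenius, extension of scalars, specialization and inclusion. The first two objects are direct images from $k$, and the last two are direct images from $K$. Hence their units factor through morphisms
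\[
\eta_\rig:i_*\one\to\E_\rig\ ,\qquad \eta_\dR:J\to\E_F\ .
\]
Composition with these defines the cycle classes $[\ ]_\rig$ and $[\ ]_\dR$. We use the same symbols for their images in $\E_{\rig,K}$ and $\E_\dR$.

The values of $H_\dR$, $H_\rig$, $H_{\rig,K}$ on $M_{m,r}(\scrX)$ are denoted by $H_m^\dR(\scrX_K)$, $H_m^\rig(\scrX_k/K_0)$, $H_m^\rig(\scrX_k/K)$. The twist $r$ only affects the filtration and the Frobenius. Suppose that $\scrX$ is closed in a smooth scheme $\scrP$ of relative dimension $d$. Then $M_{2d,d}(\scrX)$ is the cone of $M(\scrP\setminus\scrX)\to M(\scrP)$, so these groups are cohomology groups of $\scrP$ with support in $\scrX$. By Poincar\'e duality they are dual to the cohomology groups of the fibers of $\scrX$ with compact support, and $sp$ is the transpose of $cosp$ \cite[Theorem 6.9]{BCF}. So we recover the groups and maps used in \cite{CCM}. If $\scrX$ has no such embedding, we take the motivic description as the definition.
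\end{prg}

The splitting of $i^*J$ in the next proof is familiar from the theory of motivic nearby cycles \cite{Ayo}.

\begin{lmm}\label{lmm:J}
Let $P=\one\oplus\one(-1)[-1]$ and $\kappa=(u,\pi):P\to J$. Then $\kappa$, $\kappa\ox\kappa$ and their shifts induce isomorphisms on $H_\rig$, $H_{\rig,K}$ and $H_F$. For each of these three theories the map $u^*:H_?(J)\to H_?(\one)$ is bijective.
\end{lmm}
\begin{proof}
The morphism $i^*\pi$ splits the triangle obtained by applying $i^*$ to \eqref{eq:J}. So $i^*\kappa$ is an isomorphism, and the cone $C$ of $\kappa$ or of $\kappa\ox\kappa$ satisfies $C=j_!j^*C$. Over $K$ both morphisms have target $\one$ and are the identity on the summand $\one$ of the source. Hence $C$ is a sum of objects $j_!\one(-a)[b]$ with $a\ge1$.

Now $j_!\one$ is the motive of the smooth $\scrV$-scheme $\Spec K$. Its special fiber is empty, and $F^aH^*_\dR(\Spec K)=0$ for $a\geq 1$. This proves the first claim. The second follows because a point has no rigid or de Rham cohomology in degree $1$.
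\end{proof}

\begin{thr}[Higher cycle class compatibility]\label{thr:key}
For every $\scrV$-scheme $\scrX$ and every $z\in CH_r(\scrX_K,n)$ we have
\[
sp([z]_\dR)=[sp_{CH}(z)]_\rig\quad\text{in } H^\rig_{2r+n}(\scrX_k/K)\ .
\]
In particular the right hand side does not depend on $\pi$.
\end{thr}
\begin{proof}
The two morphisms $sp\circ\eta_\dR$ and $\eta_\rig\circ s_\pi$ from $J$ to $\E_{\rig,K}$ restrict to the unit along $u$. They are equal by Lemma~\ref{lmm:J}. Compose them with $z$.
\end{proof}

The case $n=0$ is the compatibility theorem of \cite{CCM}.

\section{The syntomic regulator}

\begin{prg}[Syntomic homology]
By \cite[\S3]{DM} Besser's cohomology is represented by a ring object $\E_\syn$, which sits in a triangle
\begin{equation}\label{eq:syn}
\E_\syn\xrightarrow{\ \psi\ }\E_\rig\oplus\E_F\xrightarrow{\ h\ }\E_\rig\oplus\E_{\rig,K}\xrightarrow{\ +\ }\ ,\qquad h(x,y)=(x-\phi x,\ sp(y)-x)\ .
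\end{equation}
The map $\psi$ takes the unit to $(1,1)$. We put $H_\syn(M)=\Hom(M,\E_\syn)$ and $H_m^\syn(\scrX,r)=H_\syn(M_{m,r}(\scrX))$. If $\scrX$ is smooth of relative dimension $d$, the latter group is $H_\syn^{2d-m}(\scrX,d-r)$. We denote the connecting map of \eqref{eq:syn} by
\[
\delta:H_\rig(M[1])\oplus H_{\rig,K}(M[1])\to H_\syn(M)\ .
\]

Take $\scrX=\scrV$. The long exact sequence shows that $\psi$ is injective on $H^0_\syn(\scrV,0)$ and that $H^2_\syn(\scrV,2)=0$. Since $1-\sigma/p$ is bijective on $K_0$, the map $y\mapsto\delta(0,y)$ is an isomorphism $K\to H^1_\syn(\scrV,1)$. The regulator of a unit is its logarithm \cite[\S10]{Bes}. We choose the sign of $\delta$ so that the regulator of $1+p$ is $\delta(0,\log(1+p))$.
\end{prg}

\begin{prp}\label{prp:rho}
For each branch $\lambda$ there is a unique morphism $\rho_\lambda:J\to\E_\syn$ such that $\rho_\lambda u$ is the unit and $\rho_\lambda\circ\pi=\delta(0,\lambda(\pi))$. Every extension of the unit to $J$ has this form, and $\rho_\lambda$ respects products.
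\end{prp}
\begin{proof}
By Lemma~\ref{lmm:J} and \eqref{eq:syn}, both $\kappa$ and $\kappa\ox\kappa$ induce isomorphisms on $H_\syn$. In particular
\begin{equation}\label{eq:synJ}
(u^*,\pi^*):H_\syn(J)\xrightarrow{\ \sim\ }H^0_\syn(\scrV,0)\oplus H^1_\syn(\scrV,1)\ .
\end{equation}
This gives existence, uniqueness and the classification.

Let $\mu$ denote the products of $J$ and of $\E_\syn$. It suffices to compare $\rho_\lambda\mu$ and $\mu(\rho_\lambda\ox\rho_\lambda)$ on $P\ox P$. They agree on $\one\ox P$ and on $P\ox\one$ by the unit axioms. On the remaining summand $\one(-2)[-2]$ both lie in $H^2_\syn(\scrV,2)=0$.
\end{proof}

\begin{dfn}
For a compact motive $M$ and a morphism $z:M\to J$ we put $\reg_\lambda(z)=\rho_\lambda\circ z\in H_\syn(M)$.
\end{dfn}

Let $\beta\in H_\rig(J[1])$ be the composite of $\partial[1]$ and $\eta_\rig(-1)$, where we forget the Tate twist. Then $z^*\beta=[\partial z]_\rig$ and $\pi^*\beta=1$. By Lemma~\ref{lmm:J} we have
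\begin{equation}\label{eq:beta}
H_\rig(J[1])=K_0\beta\ .
\end{equation}

\begin{thr}[Regulator of the generic fiber]\label{thr:reg}
For every $\scrV$-scheme $\scrX$ the homomorphism $\reg_\lambda:CH_r(\scrX_K,n)\to H^\syn_{2r+n}(\scrX,r)$ has the following properties.
\begin{enumerate}[(i)]
\item It commutes with proper push-forward, with smooth pull-back and with the boundary maps attached to closed sub-schemes of $\scrX$. On classes defined on the model it is the regulator of \cite{DM}.
\item On smooth $\scrV$-schemes it commutes with products and with all pull-backs.
\item We have $\psi(\reg_\lambda(z))=([sp_{CH}(z)]_\rig,[z]_\dR)$.
\item If $\lambda'$ is another branch, then
\[
\reg_{\lambda'}(z)-\reg_\lambda(z)=\delta\bigl(0,(\lambda'(\pi)-\lambda(\pi))[\partial z]_\rig\bigr)\ .
\]
\end{enumerate}
\end{thr}
\begin{proof}
The push-forwards, pull-backs and boundary maps are induced by morphisms between the motives $M_{m,r}$, so they commute with composition with $\rho_\lambda$. The regulator of \cite{DM} is composition with the unit $\rho_\lambda u$. Together with Prop.~\ref{prp:rho} this proves (i) and (ii).

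The morphisms $\psi\rho_\lambda$ and $(\eta_\rig s_\pi,\eta_\dR)$ have the same restriction along $u$. They are equal by Lemma~\ref{lmm:J}, which proves (iii).

The elements $\rho_{\lambda'}-\rho_\lambda$ and $\delta(0,(\lambda'(\pi)-\lambda(\pi))\beta)$ have the same image under \eqref{eq:synJ}. Pulling them back along $z$ gives (iv).
\end{proof}

\begin{crl}\label{crl:ccm}
Let $\scrX$ be smooth and let $\gamma:CH^q(\scrX/\scrV,n)\to CH^q(\scrX_K,n)$ be the restriction to the generic fiber. The regulator of \cite{CCM} satisfies $\reg_\syn=\reg_\lambda\circ\gamma$. In particular it vanishes on the kernel of $\gamma$.
\end{crl}
\begin{proof}
The map $\reg_\syn$ is defined by the construction of Bloch \cite{Blo}. Its input is a presheaf of complexes on smooth $\scrV$-schemes which satisfies homotopy invariance and weak purity, together with classes with support for relative cycles. The construction is natural for morphisms of presheaves which preserve these classes.

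Consider the morphism $R\Gamma(\scrX_K,\Q(q))\to R\Gamma_\syn(\scrX,q)$ given by $\rho_\lambda$. Let $w$ be a relative cycle. By Theorem~\ref{thr:reg} (iii), applied to the support of $w$, the class of $w_K$ goes to a lift of $([w_k]_\rig,[w_K]_\dR)$. The syntomic cycle class is the unique such lift \cite[\S1]{CCM}. So our morphism preserves the classes. For its source, Bloch's construction yields $\gamma$ followed by the usual identification of $CH^q(\scrX_K,n)$ with motivic cohomology.
\end{proof}

\begin{rmk}
In general $\gamma$ is neither surjective nor injective. For $\scrX=\scrV$ and $q=n=1$, a prime relative cycle is the divisor of a polynomial $g$ with $g(0),g(1)\in R^\times$. Its class in $K^\times\ox\Q$ is $(g(1)/g(0))^{\pm1}$, so $\pi$ is not in the image. Next, blow up a $k$-point of $\mathbb P^1_R$ and remove the node of the special fiber. Two sections through different components are rationally equivalent on the generic fiber. Their difference has infinite order in the Picard group, which is the same as that of the blow-up.
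\end{rmk}

\section{Smooth affine models of motives}

In this section $S$ is a noetherian affine scheme of finite dimension. We write $\mathcal A$ for the category of smooth affine $S$-schemes, including the empty scheme.

For a closed immersion $Y\subset X$ in $\mathcal A$ with ideal $I$, the deformation space is
\[
D(X,Y)=\Spec\bigl(\mathcal O(X)[x,x^{-1}I]\bigr)\ .
\]
It belongs to $\mathcal A$. The locus $x\ne0$ is $X\times\Gm$, and the locus $x=0$ is the normal bundle $N_YX$. The construction is functorial for all morphisms $X\to X'$ which map $Y$ to $Y'$, whether or not the square is cartesian. The following is a variant of the suspension formula of \cite{ADO}.

\begin{lmm}[Deformation space]\label{lmm:def}
There is an isomorphism of functors of the pair $(X,Y)$
\[
M(D(X,Y))\cong M(X)\oplus C(1)[1]\ ,\qquad C=\Cone(M(Y)\to M(X))\ .
\]
\end{lmm}
\begin{proof}
Consider the functorial square
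\[
\xymatrix{
Y\times\Gm\ar[r]\ar[d]&X\times\Gm\ar[d]\\
Y\times\A^1\ar[r]&D(X,Y)\ .}
\]
The vertical arrows are open immersions whose complements $Y$ and $N_YX$ are smooth divisors cut out by $x$. By homotopy purity the map between their cones is the map $M(Y)(1)[2]\to M(N_YX)(1)[2]$ given by the zero section. It is an isomorphism, so the square of motives is cocartesian. Hence the cone of the bottom arrow is $C\ox M(\Gm)$.

The fiber at $x=1$ maps the arrow $Y\to X$ to the top arrow, and so to the bottom one. On cones it induces the unit section $C\to C\ox M(\Gm)$, whose cone is $C(1)[1]$. Since $M(Y)\to M(Y\times\A^1)$ is an isomorphism, the cone of $M(X)\to M(D(X,Y))$ is also $C(1)[1]$. The projection $D(X,Y)\to X$ is a functorial retraction of this map.
\end{proof}

\begin{thr}\label{thr:affine}
Every compact object $M$ of $DM(S)$ is a direct summand of $M(U)(a)[b]$ for some smooth affine $S$-scheme $U$ and some integers $a,b$.
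\end{thr}
\begin{proof}
An \emph{$n$-cube} is a contravariant functor $I\mapsto X_I$ from the subsets of a set with $n$ elements to $\mathcal A$. Its total cone is
\[
T(X)=\Cone\Bigl(\colim_{I\neq\varnothing}M(X_I)\to M(X_\varnothing)\Bigr)\ .
\]
It can be computed by taking cones in the $n$ directions, in any order.

We first show that $M$ is a summand of some $T(X)(a)[b]$. The category $DM(S)$ is a localization of the stable motivic homotopy category. Every motivic spectrum is a sequential colimit of desuspensions of suspension spectra of pointed presheaves of spaces on $\mathcal A$. By compactness, a twist and shift of $M$ is therefore a summand of $\Cone(M(F)\to\one)$ for one presheaf $F$.

The presheaf $F$ is a colimit of representables. After subdivision the index category is a partially ordered set \cite[\S4.2.3]{Lur}, and this is the filtered union of its finite subsets. By compactness again we can assume that $F=\colim_{e\in E}Z_e$, where $E$ is a finite partially ordered set and $Z:E\to\mathcal A$ is a functor.

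Define a cube on the subsets of $E$ as follows. Put $X_\varnothing=S$. For $I\ne\varnothing$ put $X_I=Z_{\min I}$ if $I$ is a chain, and $X_I=\varnothing$ otherwise. A subset which is not a chain is contained in no chain. So the colimit over $I\neq\varnothing$ equals the colimit over the nonempty chains. The functor $I\mapsto\min I$ is cofinal, because the chains with $\min I\ge e$ form the barycentric subdivision of the contractible set $E_{\ge e}$. Hence $T(X)=\Cone(M(F)\to\one)$.

It remains to show that for an $n$-cube $X$ with $n\ge1$ the motive $T(X)(1)[1]$ is a summand of the total cone of an $(n-1)$-cube. The theorem then follows by induction, since a $0$-cube is an object of $\mathcal A$.

View $X$ as a morphism $Y\to Y'$ of $(n-1)$-cubes. Choose closed immersions $Y_I\to\A^N_S$ for all $I$, and put $L_I=\prod_{I'\subset I}\A^N_S$. With the projections these schemes form an $(n-1)$-cube $L$. The composites $Y_I\to Y_{I'}\to\A^N_S$ define a morphism of cubes $Y\to L$, which is a closed immersion at each vertex. Replacing $Y'$ by $Y'\times L$ does not change $T(X)$, by homotopy invariance. So we can assume that every $Y_I\to Y_I'$ is a closed immersion. Then the schemes $D(Y_I',Y_I)$ form an $(n-1)$-cube. By Lemma~\ref{lmm:def} its total cone is $T(Y')\oplus T(X)(1)[1]$.
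\end{proof}

\section{Specialization and crystalline periods}

\begin{prg}[Period maps]\label{prg:periods}
We use the following results of $p$-adic Hodge theory.
\begin{enumerate}[(a)]
\item For varieties $X$ over $K$, Beilinson \cite{Bei1} constructs a filtered and $G_K$-equivariant quasi-isomorphism
\[
\per_\dR:R\Gamma_\dR(X)\ox_KB_\dR\to R\Gamma_\et(X_{\bar K},\Q_p)\ox B_\dR\ .
\]
It is a morphism of $h$-sheaves of algebras and it respects Chern classes. In particular it applies to relative cohomology and it respects Thom classes.

\item For a proper $R_0$-scheme $\scrZ$ let $R\Gamma_\cris(\scrZ)$ be its $p$-adic crystalline complex over $R_0$, with $p$ inverted. Let $ev$ be its natural map to the hypercohomology of the differential forms on $\scrZ[1/p]$. For a proper semistable scheme $\scrS$ over the integers of a finite extension of $K$, let $R\Gamma_\cris^{\log}(\scrS)$ be the same complex formed with the canonical log structure on $\scrS$. By \cite[\S\S2, 3]{Bei2} there is a functorial map $\per_\cris$ which commutes with Frobenius and makes the square
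\[
\xymatrix@C=45pt{
R\Gamma^{\log}_\cris(\scrS)\ar[r]^-{\per_\cris}\ar[d]_{ev}&R\Gamma_\et(\scrS_{\bar K},\Q_p)\ox B_\cris^+\ar[d]\\
R\Gamma_\dR(\scrS_K)\ar[r]^-{\per_\dR}&R\Gamma_\et(\scrS_{\bar K},\Q_p)\ox B_\dR^+/F^a}
\]
commute functorially for every $a$. Indeed $ev$ is a quasi-isomorphism modulo $F^a$ \cite[Cor.~2.4]{NN}, and Beilinson proves that $\per_\dR$ is the Hodge completion of $\per_\cris$.

\item Let $\Rep$ be the category of de Rham representations of $G_K$. They are potentially semistable \cite{Berger}, so $D_\st$ is exact on $\Rep$. So are $D_\dR$ and $F^0D_\dR$. D\'eglise and Nizio\l\ \cite[\S4]{DN} lift the \'etale realization to a contravariant functor $R\Gamma_p$ from compact motives over $K$ to $D^b(\Rep)$. It is defined by a spectrum, so it is an exact functor of stable $\infty$-categories. For compact $M\in DM(\scrV)$ put
\[
V(M)=H^0R\Gamma_p(j^*M)\ .
\]
There is a natural isomorphism $D_\dR V(M)\cong H_\dR(M)$. If $M=M(\scrX)(-q)[-n]$ with $\scrX$ smooth, then $V(M)=H^n_\et(\scrX_{\bar K},\Q_p(q))$. In this case the isomorphism is given by $\per_\dR$ and by the basis $t^{-1}\varepsilon$ of $D_\dR\Q_p(1)$.
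\end{enumerate}
\end{prg}

The next lemma adapts Berthelot's map from rigid to crystalline cohomology \cite[\S1]{Ber}. We give the construction because the divided power envelopes which occur can have torsion.

\begin{lmm}\label{lmm:tube}
Let $\scrZ$ be a closed sub-scheme of $\mathbb P^N_{R_0}$, and let $\mathcal T$ be the tube of its special fiber in the analytic projective space over $K_0$. There is a map $R\Gamma(\mathcal T,\Omega^\bullet)\to R\Gamma_\cris(\scrZ)$ which commutes with Frobenius and is functorial for inclusions of closed sub-schemes. Its composite with $ev$ is the restriction of differential forms.
\end{lmm}
\begin{proof}
Lift the Frobenius to $\mathbb P^N_{R_0}$ by raising the coordinates to the $p$-th power. Let $\Spec A$ be an intersection of standard affine open sets, and let $I=(f_1,\dots,f_l)\subset A$ be the ideal of $\scrZ$. Let $\mathcal T_A$ be the part of $\mathcal T$ inside $\mathrm{Sp}\,\hat A[1/p]$; it is quasi-Stein. Let $D$ be the divided power envelope of $I$, compatible with the divided powers on $pR_0$. The two sides are the \v Cech complexes formed from $\mathcal O(\mathcal T_A)\ox\Omega_A^\bullet$ and from $\hat D[1/p]\ox\Omega_A^\bullet$. On both of them the Frobenius is induced by the chosen lift.

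We have $D[1/p]=A[1/p]$. Let $B\subset D$ be an $A$-subalgebra with finitely many generators $b_\nu$. It is noetherian, so its $p$-power torsion is bounded. Hence $\hat B[1/p]$ is the algebra of the affinoid domain $\{|b_\nu|\le1\}$ in $\mathrm{Sp}\,\hat A[1/p]$. If $B$ contains the divided powers $f_\nu^{[p]}$, then $|f_\nu|^p\le|p|$ on this domain, so the domain lies in $\mathcal T_A$. We obtain a map
\[
\mathcal O(\mathcal T_A)\to\colim_B\hat B[1/p]\to\hat D[1/p]
\]
which involves no choice. It is therefore compatible with restriction to smaller open sets, with enlarging $I$, and with Frobenius.

The algebra generated by the $f_\nu^{[p]}$ is stable under the derivations of $A$, since $f_\nu^{[p-1]}$ lies in the image of $A$. So the map commutes with the differentials. Its composite with $\hat D[1/p]\to(\hat A/I\hat A)[1/p]$ is induced by the maps $B\to A/I$. It is therefore the restriction of functions.
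\end{proof}

\begin{prp}\label{prp:cosp}
Let $\scrU$ be a quasi-projective $\scrV$-scheme. The composite
\[
c:H^m_{\rig,c}(\scrU_k/K_0)\xrightarrow{\ cosp\ }H^m_{\dR,c}(\scrU_K)\xrightarrow{\ \per_\dR\ }H^m_{\et,c}(\scrU_{\bar K},\Q_p)\ox B_\dR
\]
takes its values in $H^m_{\et,c}(\scrU_{\bar K},\Q_p)\ox B^+_\cris$ and commutes with Frobenius.
\end{prp}
\begin{proof}
Write $\scrU=\scrX\setminus\scrY$ with $\scrX$ projective and $\scrY$ closed. Since $R$ is finite over $R_0$, we can embed $\scrX$ in some $\mathbb P^N_{R_0}$. In all three theories the cohomology of $\scrU$ with compact support is the relative cohomology of the pair $(\scrX,\scrY)$.

Let $\scrZ$ stand for $\scrX$ or $\scrY$, and let $\mathcal T$ be its tube. By \cite{dJ} there is a simplicial scheme $\scrS_\bullet\to\scrZ$ whose generic fiber is a proper hypercovering of $\scrZ_K$, and whose terms are disjoint unions of semistable schemes as in \ref{prg:periods} (b). We choose these compatibly for $\scrY\subset\scrX$. By cohomological descent they compute the de Rham and the \'etale cohomology of $\scrZ_K$. Lemma~\ref{lmm:tube} gives maps
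\[
R\Gamma(\mathcal T,\Omega^\bullet)\to R\Gamma_\cris(\scrZ)\to R\Gamma^{\log}_\cris(\scrS_\bullet)\xrightarrow{\per_\cris}R\Gamma_\et(\scrZ_{\bar K},\Q_p)\ox B_\cris^+
\]
which commute with Frobenius. The first complex computes $H^*_\rig(\scrZ_k/K_0)$. Passing to the pair we get a map
\[
c':H^m_{\rig,c}(\scrU_k/K_0)\to H^m_{\et,c}(\scrU_{\bar K},\Q_p)\ox B^+_\cris
\]
which commutes with Frobenius.

The map $cosp$ is induced by restricting forms from the tubes to the formal neighborhoods of the generic fibers \cite[\S6]{BCF}. On the hypercoverings it is thus the pull-back of forms along $(\scrS_\bullet)_K^{\rm an}\to\mathcal T$. By Lemma~\ref{lmm:tube} this pull-back is the composite of $R\Gamma(\mathcal T,\Omega^\bullet)\to R\Gamma^{\log}_\cris(\scrS_\bullet)$ with $ev$. The square in \ref{prg:periods} (b) now shows that $c\equiv c'$ modulo $F^aB_\dR^+$ for every $a$. Hence $c=c'$.
\end{proof}

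\begin{thr}[Crystalline periods]\label{thr:cris}
For every compact $M\in DM(\scrV)$ the composite
\[
V(M)\to H_\dR(M)\ox_KB_\dR\xrightarrow{\ sp\ }H_\rig(M)\ox_{K_0}B_\dR
\]
takes its values in $(H_\rig(M)\ox_{K_0}B_\cris)^{\phi=1}$. Moreover $H_F(M)$ maps isomorphically to $F^0D_\dR V(M)$.
\end{thr}
\begin{proof}
All the structures involved are natural in $M$, so both claims pass to direct summands. By Theorem~\ref{thr:affine} we can assume that $M=M(\scrU)(-q)[-n]$, with $\scrU$ smooth and affine of pure relative dimension $d$. The second claim then holds because $\per_\dR$ is filtered. Increasing $q$ by one multiplies the composite by $t$ and divides $\phi$ by $p$. Since $\phi(t)=pt$, we can assume $q=0$ in the first claim.

The map $\per_\dR$ respects Poincar\'e duality, up to a sign depending on the degrees. To see this, write $U=\scrU_K$ as $X\setminus Y$ with $X$ projective. The diagonal of $U$ is closed in $U\times X$ and lies in the smooth open set $U\times U$. So its Thom class defines an element of $H^{2d}(U\times X,U\times Y)(d)$. In both theories the K\"unneth components of this element are, up to sign, the inverses of the Poincar\'e pairings. They correspond under $\per_\dR$ by \ref{prg:periods} (a).

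Let $w\in V(M)$, let $y$ be its image, and let $x\in H^{2d-n}_{\rig,c}(\scrU_k/K_0)$. We use $\varepsilon$ to give the \'etale pairing values in $\Q_p$. Since $sp$ is the transpose of $cosp$, we have
\[
\langle y,x\rangle_\rig=\langle\per_\dR^{-1}(w),cosp(x)\rangle_\dR=\pm\, t^{-d}\langle w,c(x)\rangle_\et\ .
\]
By Prop.~\ref{prp:cosp} this lies in $B_\cris$, and $\phi\langle y,x\rangle_\rig=p^{-d}\langle y,\phi x\rangle_\rig$. The rigid pairing is perfect, so $y\in H_\rig(M)\ox B_\cris$. Compatibility of this pairing with Frobenius gives
\[
\langle\phi y,\phi x\rangle_\rig=p^d\phi\langle y,x\rangle_\rig=\langle y,\phi x\rangle_\rig\ .
\]
The Frobenius of $H^{2d-n}_{\rig,c}(\scrU_k/K_0)$ is bijective. Hence $\phi y=y$.
\end{proof}

For $a\in K^\times$ let $\underline a$ be a compatible system of $p$-power roots of $a$. We normalize the monodromy operator of $B_\st$ by $N\log[\underline a]=-v(a)$. A branch $\lambda$ defines the embedding $\iota_\lambda:B_\st\to B_\dR$ with
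\[
\iota_\lambda(\log[\underline a])=\lambda(a)+\log([\underline a]/a)\ .
\]

\begin{crl}\label{crl:s}
For compact $M$ there is a natural $K_0$-linear map $s:D_\st V(M)\to H_\rig(M)$ such that
\[
s\phi=\phi s\ ,\qquad sN=0\ ,\qquad sp\circ\iota_\lambda=s\quad\text{for every }\lambda\ .
\]
If $sp$ is injective on $H_\dR(M)$, then $V(M)$ is crystalline. If $sp$ is bijective, then $s$ is an isomorphism $D_\cris V(M)\cong H_\rig(M)$.
\end{crl}
\begin{proof}
Extend the map of Theorem~\ref{thr:cris} linearly to $V(M)\ox B_\st\to H_\rig(M)\ox_{K_0}B_\st$. The extension commutes with $G_K$, $\phi$ and $N$. Its base change along $\iota_\lambda$ is $sp\ox\id$. Take $G_K$-invariants and use $B_\st^{G_K}=K_0$ to obtain $s$.

By the same theorem each $K_0$-linear form $x$ on $H_\rig(M)$ gives an element of $D_\cris(V(M)^\vee)$. Its image in $D_\dR(V(M)^\vee)=H_\dR(M)^\vee$ is $x\circ sp$. If $sp$ is injective, these images span over $K$. Then $V(M)^\vee$ and $V(M)$ are crystalline, and $sp=s\ox\id_K$.
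\end{proof}

\section{Comparison with the \'etale regulator}

\begin{prg}[Absolute Hodge and Abel--Jacobi classes]
For compact $M\in DM(\scrV)$ put
\[
H_\cH(M)=\Hom_{D^b(\Rep)}(\Q_p,R\Gamma_p(j^*M))\ .
\]
This group depends only on $j^*M$. For $M=M_{m,r}(\scrX)$ it is the $p$-adic absolute Hodge homology of $\scrX_K$. Since $R\Gamma_p(j^*J)=\Q_p$, a morphism $z:M\to J$ has a class $\cl(z)=z^*(\id)\in H_\cH(M)$. For $M=M(\scrX)(-q)[-n]$ with $\scrX$ smooth we obtain the syntomic cohomology and the regulator of \cite{NN}, by \cite{DN}. The class $\cl(z)$ lifts the continuous \'etale class of $z$.

We call $\xi\in H_\cH(M)$ \emph{homologically trivial} if its image in $V(M)$ is zero. For $\xi=\cl(z)$ this means that $[z]_\dR=0$. Such a class factors uniquely through $\tau_{\le-1}R\Gamma_p(j^*M)$. Projecting to the cohomology in degree $-1$ we get
\[
\AJ(\xi)\in\Ext^1_\Rep(\Q_p,V(M[1]))\subset H^1(G_K,V(M[1]))\ .
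\]
For a cycle this is the \'etale Abel--Jacobi class $\AJ(z)$. We fix its sign so that $\AJ(a)$ is the Kummer extension for $a\in K^\times$.
\end{prg}

\begin{dfn}
Let $0\to V(M[1])\to E\to\Q_p\to0$ be an extension in $\Rep$. Choose lifts $e\in D_\st E$ and $e'\in F^0D_\dR E$ of $1$. We put
\[
\theta_\lambda(E)=\delta\bigl(s(e-\phi e),\ sp(e'-\iota_\lambda e)\bigr)\in H_\syn(M)\ ,\qquad \nu(E)=s(Ne)\in H_\rig(M[1])\ .
\]
\end{dfn}
By Cor.~\ref{crl:s} a change of lifts alters the argument of $\delta$ by an element of the image of $h$, and it does not alter $s(Ne)$. So both classes are well defined.

\begin{exm}[Kummer extensions]\label{exm:kummer}
Let $M=\one(-1)[-1]$ and $a\in K^\times$. The extension $\AJ(a)$ has a basis $\varepsilon,b$ with $g(b)=b+k_a(g)\varepsilon$, where $g(\underline a)=\varepsilon^{k_a(g)}\underline a$. We can take
\[
e=b-\log[\underline a]\,t^{-1}\varepsilon\ ,\qquad e'=b-\log([\underline a]/a)\,t^{-1}\varepsilon\ .
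\]
Then $\phi e=e$, $Ne=v(a)t^{-1}\varepsilon$ and $e'-\iota_\lambda e=\lambda(a)t^{-1}\varepsilon$. Hence
\[
\theta_\lambda(\AJ(a))=\delta(0,\lambda(a))\ ,\qquad \nu(\AJ(a))=v(a)\ .
\]
\end{exm}

\begin{lmm}\label{lmm:lift}
Let $\E$ be a finite sum of the objects $\E_\rig$, $\E_{\rig,K}$, $\E_F$, and let $\mathbb F\in DM(\scrV)$. Every natural transformation $\Hom(-,\mathbb F)\to\Hom(-,\E)$ on compact motives comes from a unique element of $\Hom(\mathbb F,\E)$.
\end{lmm}
\begin{proof}
Write $\mathbb F$ as a filtered colimit of compact objects $M_\alpha$. By Yoneda's lemma the natural transformations form the group $\lim_\alpha\Hom(M_\alpha,\E)$. For each $n$ the groups $\Hom(M_\alpha[n],\E)$ form a cofiltered system of finite dimensional $K_0$-vector spaces. The higher limits of such a system vanish \cite[\S7]{Jen}. So the spectral sequence of the homotopy limit gives $\Hom(\mathbb F,\E)=\lim_\alpha\Hom(M_\alpha,\E)$.
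\end{proof}

\begin{thr}[Comparison of regulators]\label{thr:main}
For each branch $\lambda$ there is a homomorphism $\Theta_\lambda:H_\cH(M)\to H_\syn(M)$, natural in the compact motive $M\in DM(\scrV)$, such that
\[
\reg_\lambda(z)=\Theta_\lambda(\cl(z))\quad\text{for all } z:M\to J\ .
\]
On homologically trivial classes $\Theta_\lambda=\theta_\lambda\circ\AJ$. If $[z]_\dR=0$, then
\[
\reg_\lambda(z)=\theta_\lambda(\AJ(z))\ ,\qquad [\partial z]_\rig=\nu(\AJ(z))\ .
\]
This applies in particular to every $\scrV$-scheme $\scrX$ and every $z\in CH_r(\scrX_K,n)$.
\end{thr}
\begin{proof}
For $V\in\Rep$ let $C(V)$ be the complex in degrees $0$ and $1$
\[
D_\st V\oplus F^0D_\dR V\xrightarrow{\ h'\ }D_\st V\oplus D_\dR V\ ,\qquad h'(x,y)=(x-\phi x,\ y-\iota_\lambda x)\ .
\]
Its terms $C^0$ and $C^1$ are exact in $V$, so $C$, $C^0$ and $C^1$ extend to $D^b(\Rep)$. Composing them with $R\Gamma_p\circ j^*$ we get three exact contravariant functors from compact motives to complexes of $\Q$-vector spaces. The category $DM(\scrV)$ is the ind-completion of its compact objects. So these functors are represented by the terms of a triangle
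\[
\mathbb F\to\mathbb F^0\xrightarrow{\ h'\ }\mathbb F^1\xrightarrow{\ +\ }\ ,\qquad \Hom(M,\mathbb F^a)=C^a(V(M))\ .
\]

By Theorem~\ref{thr:cris}, Cor.~\ref{crl:s} and Lemma~\ref{lmm:lift} we have the two solid vertical arrows in
\[
\xymatrix{
\mathbb F\ar[r]\ar@{-->}[d]&\mathbb F^0\ar[r]^{h'}\ar[d]^{s\oplus\id}&\mathbb F^1\ar[d]^{s\oplus sp}\\
\E_\syn\ar[r]^-{\psi}&\E_\rig\oplus\E_F\ar[r]^-{h}&\E_\rig\oplus\E_{\rig,K}\ .}
\]
The right square commutes on compact motives, because $s\phi=\phi s$ and $sp\circ\iota_\lambda=s$. So it commutes by the uniqueness in Lemma~\ref{lmm:lift}. Choose a dashed arrow which completes it to a morphism of triangles.

A class $\xi\in H_\cH(M)$ maps $(1,1)\in H^0C(\Q_p)$ to an element of $H^0C(R\Gamma_p(j^*M))=\Hom(M,\mathbb F)$. We define $\Theta_\lambda(\xi)$ as the image of this element under the dashed arrow. This is additive in $\xi$ and natural in $M$.

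Suppose that $\xi$ is homologically trivial. Since $C$ lives in degrees $0$ and $1$, we have
\[
H^0C(\tau_{\le-1}R\Gamma_p(j^*M))=H^1C(V(M[1]))\ .
\]
Up to sign, the image of $(1,1)$ in this group is its image under the connecting map of the extension $\AJ(\xi)$. That image is the class of $h'(e,e')$. As we have a morphism of triangles, it follows that
\begin{equation}\label{eq:sign}
\Theta_\lambda(\xi)=\pm\,\theta_\lambda(\AJ(\xi))\ ,
\end{equation}
with a sign which is independent of $M$ and $\xi$.

Put $\rho=\Theta_\lambda(\id)\in H_\syn(J)$. By naturality $\Theta_\lambda(\cl(z))=\rho\circ z$ for every $z$. We have $\psi(\rho u)=(1,1)$, so $\rho u$ is the unit. Therefore $\rho\circ z$ is the regulator of \cite{DM} whenever $z$ is defined on the model. Take $z=1+p$. Then Example~\ref{exm:kummer} and our choice of $\delta$ show that the sign in \eqref{eq:sign} is $+$. Now take $z=\pi$. The same example gives $\rho\circ\pi=\delta(0,\lambda(\pi))$. Hence $\rho=\rho_\lambda$ by Prop.~\ref{prp:rho}. This proves all the claims about $\reg_\lambda$.

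For the residue, repeat the construction with the complex $N:D_\st V\to D_\st V$ in place of $C$, and with the triangle $\E_\rig[-1]\to0\to\E_\rig$ in place of \eqref{eq:syn}. The vertical arrows are $0$ and $s$, and the square commutes because $sN=0$. We get a natural map $\Theta':H_\cH(M)\to H_\rig(M[1])$. After a change of sign if necessary, it equals $\nu\circ\AJ$ on homologically trivial classes. By \eqref{eq:beta} we have $\Theta'(\id)=a\beta$ for some $a\in K_0$. Hence $\Theta'(\cl(z))=a[\partial z]_\rig$ for every $z$. Taking $z=\pi$ in Example~\ref{exm:kummer} gives $a=1$.
\end{proof}

\begin{crl}\label{crl:main}
Let $\scrX$ be a $\scrV$-scheme, let $z\in CH_r(\scrX_K,n)$ be homologically trivial, and put $m=2r+n$.
\begin{enumerate}[(i)]
\item If $\AJ(z)=0$, then $\reg_\lambda(z)=0$. So on the whole group $CH_r(\scrX_K,n)$ the map $\reg_\lambda$ depends only on the continuous $p$-adic \'etale class.
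\item If $\AJ(z)=\exp(\omega)$ for some $\omega\in H^\dR_{m+1}(\scrX_K)$, then $[\partial z]_\rig=0$ and $\reg_\lambda(z)=\delta(0,sp(\omega))$.
\item If $sp$ is bijective on $H^\dR_{m+1}(\scrX_K)$, then $\reg_\lambda(z)$ and $[\partial z]_\rig$ determine $\AJ(z)$.
\end{enumerate}
\end{crl}
\begin{proof}
Two cycles with the same continuous \'etale class differ by a homologically trivial cycle with zero Abel--Jacobi class. So (i) follows from the theorem. The extension $\exp(\omega)$ of \cite{BK} has lifts $e,e'$ with $Ne=0$, $\phi e=e$ and $e'-e=\omega$. This gives (ii).

In (iii), by linearity, we can suppose that both classes vanish. We must split $E=\AJ(z)$. By Cor.~\ref{crl:s} the representation $V(M_{m+1,r}(\scrX))$ is crystalline and $s$ is bijective. So $\nu(E)=0$ gives $Ne=0$ for every lift $e$. Since $\theta_\lambda(E)=0$, we can change the lifts so that $\phi e=e$ and $e=e'$. Then $e$ is a $G_K$-invariant element of $E\ox(B_\cris^{\phi=1}\cap B_\dR^+)=E$, and it splits the extension.
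\end{proof}

The hypothesis of (iii) holds when $\scrX$ is smooth and proper. In general the conclusion fails, even if all models are used at once.

\begin{exm}\label{exm:tate}
Let $k$ be finite and let $\scrX$ be any $\scrV$-scheme whose generic fiber is a Tate curve. Its rational Tate module $V$ contains $\Q_p(1)$. We have $D_\st\Q_p(1)=ND_\st V$ and $H_1^\dR(\scrX_K)=F^0\oplus D_\dR\Q_p(1)$. By Cor.~\ref{crl:s} the map $sp$ kills the second summand. The Abel--Jacobi class of a zero-cycle of degree $0$ is an exponential \cite[\S3]{BK}, hence the exponential of an element of this summand. By Cor.~\ref{crl:main} (ii) the map $\reg_\lambda$ vanishes on all such cycles. The map $\AJ$ is injective on their classes in $CH_0(\scrX_K)$.
\end{exm}

\begin{rmk}
By Theorems~\ref{thr:reg} (iv) and \ref{thr:main}, for homologically trivial $z$ the class $\reg_\lambda(z)$ is an affine function of $\lambda(\pi)$ whose derivative is given by the monodromy $\nu(\AJ(z))$. Besser \cite{Bes2} found relations of this kind for the regulators of smooth proper $K$-varieties.
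\end{rmk}

\end{document}
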